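# Estimating Splines on Lattices by Trend Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast Kronecker trend filtering estimates a tensor-product spline from noisy values on a lattice of $N$ points. The estimator penalizes $r$-th differences along the axes, and $r=1$ is total variation denoising. Sadhanala et al. (2024) expected it to adapt to piecewise polynomials only in part, but the rate was known only for piecewise constant images. We settle all remaining cases in dimensions two and three, finding the exact order of the optimally tuned risk at every fixed spline that has a knot. For $r\ge3$ the risk is parametric, of order $1/N$ with no logarithmic factor. For $r=2$ it is of order $N^{-12/13}$ in dimension two and $N^{-6/7}$ in dimension three. For $r=1$ in dimension three it is of order $N^{-2/3}(\log N)^{3/2}$. The parametric rate also holds in every dimension $d$ once $r\ge d+2$.

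**keywords**: trend filtering, total variation denoising, tensor-product spline, adaptive risk bounds

## 1 Introduction

Trend filtering is a penalized least squares method that fits piecewise polynomials with data-dependent knots (Kim et al., 2009; Tibshirani, 2014). We consider its extension to lattices. Suppose that we observe
$$y(x)=\theta^*(x)+\sigma Z(x),\qquad x\in[n]^d,$$
where the $N=n^d$ variables $Z(x)$ are independent and standard normal. Fix $r\ge1$. Let $D\theta$ list all $r$-th differences of $\theta$ along the coordinate axes, and put $J(\theta)=\|D\theta\|_1$. *Kronecker trend filtering* (Sadhanala et al., 2017) is the estimator
$$\hat\theta_\lambda=\operatorname*{argmin}_\theta\Big\{\tfrac12\|y-\theta\|^2+\sigma\lambda J(\theta)\Big\}.\tag{1}$$
For $r=1$ this is the anisotropic form of total variation denoising (Rudin et al., 1992). We denote its risk by
$$\mathcal R(\lambda)=N^{-1}\,\mathbb E\|\hat\theta_\lambda-\theta^*\|^2 .$$
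The signals that the penalty is designed to favor are the following.

**Definition 1.1.** A function $f$ on $[0,1]^d$ is a *spline of order $r$* if it is a finite linear combination of products $\prod_jf_j(u_j)$. Each $f_j(u)$ is either $u^i$ with $0\le i<r$, or $(u-\zeta)_+^{r-1}$ with $\zeta\in(0,1)$, where $(u-\zeta)_+^0=1\{u>\zeta\}$. We say that $f$ *has a knot* if it is not a polynomial. The associated signal is $\theta^*(x)=f(x/n)$.

For $d=1$, trend filtering estimates such signals at a nearly parametric rate (Guntuboyina et al., 2020). For $d=2$ and $r=1$, Chatterjee and Goswami (2021a) found the slower rate $N^{-3/4}$. Sadhanala et al. (2024, Section 1.3) therefore predicted that (1) adapts to multivariate piecewise polynomials to some degree, and also that it has nontrivial failure cases. Our goal is to determine when it adapts and how fast.

The answer depends on whether a knot can be deformed locally at no cost. On a single line, a jump can be displaced and a kink can be rounded off without changing the penalty. The estimator uses this freedom to fit noise along the knot surface. For $r\ge3$, the $r$-th differences of a local perturbation have vanishing second moment. Mass removed from a knot therefore cannot be spread around it with the same sign.

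### 1.1 Summary of theoretical results

The following claim summarizes Proposition 3.1, Theorem 3.2 and Corollary 4.6.

**Claim 1.2.** Fix $\sigma>0$ and a spline $f$ of order $r$ that has a knot. As $n\to\infty$, the order of $\inf_\lambda\mathcal R(\lambda)$ is as follows.

| | $d=2$ | $d=3$ |
|---|---|---|
| $r=1$ | earlier work (Section 2) | $N^{-2/3}(\log N)^{3/2}$ |
| $r=2$ | $N^{-12/13}$ | $N^{-6/7}$ |
| $r\ge3$ | $N^{-1}$ | $N^{-1}$ |

The order is also $N^{-1}$ whenever $r\ge d+2$. Each rate is attained by a choice of $\lambda$ that does not depend on $f$.

The upper bounds follow from non-asymptotic oracle inequalities, which allow misspecification and a growing number of pieces.

### 1.2 Organization

Section 2 reviews related work. Section 3 gives the lower bounds, and Section 4 gives the upper bounds. Section 5 discusses what remains open. All proofs are in the appendices.

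### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm and $\lg$ for $\log_2$. Positive constants $C,c$ depend only on $d$ and $r$, except that in statements about a fixed spline they may also depend on $f$ and $\sigma$. A *line* is an axis-parallel line of the lattice. A *stencil* is a set of $r+1$ consecutive points on a line, so the entries of $D\theta$ are indexed by stencils. On a single line we index a stencil by its first point and use the same letter $D$. We put
$$\beta=1/13\ \text{ if } d=2,\qquad \beta=1/7\ \text{ if } d=3 .$$

## 2 Related work

Two kinds of risk bounds have been studied for (1).

The first kind assumes only that $J(\theta^*)$ is bounded. Hütter and Rigollet (2016) treated $r=1$, and Sadhanala et al. (2017, 2024) treated general $r$. At a fixed spline, these results give $N^{-2r/(2r+d)}$ when $d<2r$, and $N^{-1/3}$ up to logarithms when $(d,r)=(3,1)$. To our knowledge, they were the best available bounds for all the entries of Claim 1.2.

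The second kind uses the small number of pieces. In one dimension, such bounds are due to Dalalyan et al. (2017), Guntuboyina et al. (2020) and Ortelli and van de Geer (2021a). The closest earlier result is that of Chatterjee and Goswami (2021a) for $(d,r)=(2,1)$. They proved the rate $N^{-3/4}$, up to logarithms, for the constrained estimator, together with a lower bound in the small-noise limit. Zhang (2026) obtained this rate for the penalized estimator. We do not revisit that case. Nearly parametric rates on lattices are known for other methods, namely penalties on mixed differences (Fang et al., 2021; Ortelli and van de Geer, 2021b) and optimal decision trees (Chatterjee and Goswami, 2021b).

Our proofs use several existing ideas.

- Lemma A.2 is a variant of the oracle inequality for proximal denoisers of Oymak and Hassibi (2016) and Minami (2020).
- Lemma A.3 turns a one-sided bound on variation into a two-sided bound, at the price of a Euclidean term. Guntuboyina et al. (2020) and Minami (2020) use such a step in one dimension. Here we add weights that depend on the scale and on the line.
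- Weights that vanish quadratically at the knots are familiar from super-resolution (Candès and Fernandez-Granda, 2014).
- We expand the noise in tensor products of the bases of Alpert (1993), with a separate scale on each axis as in Neumann and von Sachs (1997).
- The lower bound for $r=2$ uses the variational view of least squares of Chatterjee (2014).
- The exponent $3/2$ for $r=1$ comes from a theorem of Ding and Wirth (2023), which has its roots in Leighton and Shor (1989).

## 3 Lower bounds

In this section, we bound the risk from below for every value of the tuning parameter.

### 3.1 The parametric lower bound

**Proposition 3.1.** For $n>r$, every $\theta^*$ and every $\lambda\ge0$, we have $\mathcal R(\lambda)\ge r^d\sigma^2/N$.

### 3.2 Lower bounds for jumps and kinks

For $r\le2$, a single knot forces a polynomially slower rate.

**Theorem 3.2.** Fix $\sigma>0$ and a spline $f$ of order $r$ that has a knot. The following hold for all sufficiently large $n$.

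(i) If $r=2$ and $d\in\{2,3\}$, then $\inf_{\lambda\ge0}\mathcal R(\lambda)\ge cN^{\beta-1}$.

(ii) If $r=1$ and $d=3$, then $\inf_{\lambda\ge0}\mathcal R(\lambda)\ge cN^{-2/3}(\log N)^{3/2}$.

The infimum allows $\lambda$ to depend on $f$, $\sigma$ and $n$. Least squares with known knots has risk of order $1/N$, so the loss is due to the estimator.

## 4 Risk bounds for Kronecker trend filtering

In this section, we give oracle inequalities relative to a class of lattice splines with separated knots.

**Definition 4.1.** Let $m$ be an integer with $4r\le m\le n$, and let $A\ge0$. We write $\theta\in\Theta(m,A)$ if each axis can be partitioned into intervals of length at least $m$, called *segments*, so that the following hold on every line.

(i) $D\theta$ vanishes on every stencil contained in a segment.

(ii) For any two adjacent segments, the $r$ differences whose stencils meet both are all nonnegative or all nonpositive. Their absolute values sum to at most $\sigma A$.

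The bounds involve three quantities:
$$k=(n/m)^d,\qquad \mathcal E=A^2m^{2r-2+d},\qquad \Lambda=\lambda^2m^{d-2r}.$$
Here $k$ bounds the number of pieces, $\mathcal E$ is a signal-to-noise ratio per piece, and $\Lambda$ is the normalized tuning parameter. In the next three theorems, $\theta^*$ is arbitrary and $\theta$ is any element of $\Theta(m,A)$.

### 4.1 Risk bounds for order three and higher

**Theorem 4.2.** Let $p$ be a positive even integer. Suppose that either $2p<2r-d$, or $(r,p)=(3,2)$ and $d\le3$. If $\Lambda\ge1$, then
$$\mathcal R(\lambda)\le\frac1N\|\theta-\theta^*\|^2+C\frac{\sigma^2k}{N}\Big(\Lambda+\frac{\sqrt{\mathcal E}}{m^p}\Big).$$

The last term arises because sampling spreads a knot over several stencils. It stays bounded at a fixed spline when $p\ge d/2$.

### 4.2 Risk bounds for orders one and two

**Theorem 4.3.** Let $r=2$ and $d\in\{2,3\}$. If $\mathcal E\ge1$ and $\Lambda\ge\mathcal E^\beta$, then
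$$\mathcal R(\lambda)\le\frac1N\|\theta-\theta^*\|^2+C\frac{\sigma^2k}{N}\Lambda .$$

**Theorem 4.4.** Let $r=1$ and $d=3$. There is a universal constant $C_0$ such that, if $\lambda\ge C_0(\log m)^{3/4}$, then
$$\mathcal R(\lambda)\le\frac1N\|\theta-\theta^*\|^2+C\sigma^2\lambda^2\Big(\frac kN\Big)^{2/3}.$$

### 4.3 Application to fixed splines

**Lemma 4.5.** Let $f$ be a spline of order $r$. There are constants $c_f,C_f>0$ such that, for any fixed $c\in(0,c_f]$ and all large $n$,
$$\theta^*\in\Theta\big(\lfloor cn\rfloor,\ C_fn^{1-r}/\sigma\big).$$

For these parameters, $k\asymp1$ and $\mathcal E\asymp N$. We obtain upper bounds that match Section 3.

**Corollary 4.6.** Fix $\sigma>0$ and a spline $f$ of order $r$. The following hold for all sufficiently large $n$.

(i) If $r\ge3$ and $d\le3$, or if $r\ge d+2$, then $\mathcal R(n^{r-d/2})\le C/N$.

(ii) If $r=2$ and $d\in\{2,3\}$, then $\mathcal R(n^{2-d/2}N^{\beta/2})\le CN^{\beta-1}$.

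(iii) If $r=1$ and $d=3$, then $\mathcal R(C_0(\log n)^{3/4})\le CN^{-2/3}(\log N)^{3/2}$.

## 5 Discussion

We have determined how Kronecker trend filtering adapts to splines on two- and three-dimensional lattices. Both parts of the prediction of Sadhanala et al. (2024) are correct, and the order of the penalty decides which one applies. Quadratic and higher-degree fits attain the rate of an oracle that knows the knots. Constant and linear fits lose a power of $N$.

### 5.1 Future directions

We have not determined the rates for $d\ge4$ when $r$ is small relative to $d$. It would also be useful to know whether cross-validation attains the rates of Corollary 4.6. Finally, our results concern axis-parallel knots, and the rates for oblique or curved knot surfaces may be different.

## Appendix A. Preliminaries

By rescaling, we take $\sigma=1$ in all proofs.

**Proof of Lemma 4.5.** The $r$-th differences of $x\mapsto(x/n-\zeta)_+^{r-1}$ are nonnegative and sum to $(r-1)!\,n^{1-r}$. They vanish unless the stencil contains both $\lfloor n\zeta\rfloor$ and $\lfloor n\zeta\rfloor+1$. On each line, $\theta^*$ is a polynomial of degree less than $r$ plus a combination of such functions with bounded coefficients. It suffices to cut each axis at its knots. ∎

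Now fix $\theta\in\Theta(m,A)$. By cutting long segments, we may assume that all lengths lie in $[m,2m)$. A *cell* is a product of segments, and there are at most $k$ cells. A *breakpoint* $\tau$ is the last point of a segment other than the final one. The stencil $x$ *straddles* $\tau$ if $\tau-r<x\le\tau$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. On each line, let $s_\tau\in\{\pm1\}$ be the sign in Definition 4.1(ii), and set
$$z(x)=\sum_\tau s_\tau\,\chi\big((x-\tau)/m\big),\qquad g=D^\top z .$$
Then $|z|\le1$ and $z\,D\theta=|D\theta|$. Since $z$ vanishes outside $(m/2,n-m/2)$, summation by parts has no boundary terms, and $|g|\le Cm^{-r}$. Hence
$$\lambda^2\|g\|^2\le Ck\Lambda.\tag{2}$$
Define
$$P(v)=J(\theta+v)-J(\theta)-\langle g,v\rangle=\sum_{\text{stencils}}\big\{|D(\theta+v)|-z\,D(\theta+v)\big\}.\tag{3}$$
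Every term in this sum is nonnegative.

**Definition A.1.** Let $W\ge0$ be a random variable and $U\ge0$ a constant. The *noise inequality* holds with $(\lambda,W,U)$ if
$$\langle Z,v\rangle\le\lambda P(v)+W\|v\|+U\qquad\text{for all }v .$$
Since $P\ge0$, it then holds for every larger $\lambda$.

**Lemma A.2.** Under the noise inequality,
$$\mathbb E\|\hat\theta_\lambda-\theta^*\|^2\le\|\theta-\theta^*\|^2+2\,\mathbb EW^2+Ck\Lambda+2U .$$

*Proof.* Let $v=\hat\theta_\lambda-\theta$. By strong convexity of the objective in (1),
$$\|\hat\theta_\lambda-\theta^*\|^2-\|\theta-\theta^*\|^2\le2\langle Z,v\rangle-2\lambda\{\langle g,v\rangle+P(v)\}-\|v\|^2\le(W+\lambda\|g\|)^2+2U .$$
Now apply (2). ∎

**Lemma A.3.** Let $0\le\omega\le1$ be a weight on the stencils of one line. Let $P_\omega(v)$ be the $\omega$-weighted sum of the terms of (3) on that line. Then
$$\sum\omega|Dv|\le P_\omega(v)+2\sum\omega|D\theta|+\langle D^\top(\omega z),v\rangle .$$

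*Proof.* We have $|Dv|\le|D(\theta+v)|+|D\theta|$. Moreover, $|D(\theta+v)|$ equals the corresponding term of (3) plus $|D\theta|+z\,Dv$. Multiply by $\omega$ and sum. ∎

The next proposition is used for both bounds when $r=2$. It is proved in Appendix C.3, which does not depend on Appendix B.

**Proposition A.4.** Let $r=2$, $d\in\{2,3\}$ and $\mathcal E\ge1$. Suppose that
$$\mathcal E^{-\beta(4-d)/d}\le\Lambda\le\mathcal E^\beta.\tag{4}$$
Put $\alpha=1/\beta-3$, so that $\alpha=10$ for $d=2$ and $\alpha=4$ for $d=3$. Put $K=(\mathcal E/\Lambda^3)^{1/\alpha}$. For every $\eta>0$, the noise inequality holds with $U=\eta kK$ and $\mathbb EW^2\le C_\eta kK$.

Note that (4) implies $K\ge\mathcal E^\beta\ge\Lambda$.

## Appendix B. Proofs in Section 3

Write $\Delta=\hat\theta_\lambda-\theta^*$. The optimality conditions for (1) give
$$Z-\Delta=\lambda D^\top\hat z,\qquad|\hat z|\le1,\qquad\hat z=\operatorname{sign}(D\hat\theta_\lambda)\ \text{ wherever }D\hat\theta_\lambda\ne0.\tag{5}$$

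### B.1 Proof of Proposition 3.1

By (5), $\Delta$ and $Z$ have the same projection onto $\ker D$. This space has dimension $r^d$. ∎

### B.2 Proof of Theorem 3.2(i)

Take $\theta=\theta^*$, with $m$ and $A$ from Lemma 4.5. We must show that $\mathbb E\|\Delta\|^2\ge c\mathcal E^\beta$. The vector $\Delta$ maximizes
$$\Phi(v)=\langle Z,v\rangle-\lambda\{J(\theta^*+v)-J(\theta^*)\}-\tfrac12\|v\|^2 .$$
Whenever the noise inequality holds, (2) and the Cauchy–Schwarz inequality give
$$\mathbb E\max_v\Phi(v)\le C(\mathbb EW^2+\Lambda)^{1/2}(\mathbb E\|\Delta\|^2)^{1/2}+U.\tag{6}$$

**Case 1: $\Lambda<\mathcal E^{-\beta(4-d)/d}$.** Let $\ell=\lceil m\mathcal E^{-\beta/d}\rceil$. Place smooth bumps $\psi_i$ of unit norm on at least $c\mathcal E^\beta$ disjoint cubes of side $\ell$. They satisfy $\lambda J(\psi_i)\le C\lambda\ell^{d/2-2}\le C$. By (5),
$$|\langle\Delta,\psi_i\rangle|\ge(|\langle Z,\psi_i\rangle|-C)_+ .$$
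Bessel's inequality now gives the claim.

**Case 2: (4) holds.** Let $K$ be as in Proposition A.4, and set
$$\ell=mK^{-1/(d-1)},\qquad h=m(K/\mathcal E)^{1/3}.$$
We have $\mathcal E^\beta\le K\le\mathcal E^{8/65}$ for $d=2$, and $\mathcal E^\beta\le K\le\mathcal E^{2/7}$ for $d=3$. Hence $\ell$ and $h$ both lie in $[n^c,n^{1-c}]$. Direct substitution gives
$$h^3\ell^{d-1}=A^{-2}\asymp n^2,\qquad\lambda^2h\ell^{d-5}=1.\tag{7}$$

After permuting the axes and changing the sign of $f$ if necessary, there is a knot $\zeta$ on the first axis with the following property. On every line $x'=(x_2,\dots,x_d)$ in some cube of side $cn$, the coefficient of $(x_1-n\zeta)_+$ in $\theta^*$ is at least $a_0=c/n$.

Let $\phi(x_1)=\frac12(h-|x_1-n\zeta|)_+$. Then
$$\phi(x_1)=\tfrac12(x_1-n\zeta+h)_++\tfrac12(x_1-n\zeta-h)_+-(x_1-n\zeta)_+ .$$
Each of the three truncated functions has nonnegative second differences that sum to one. Thus, for $0\le t\le a_0$, adding $t\phi$ to one of these lines removes mass $t$ from the knot and adds mass $t$ elsewhere. The penalty on that line does not increase.

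Place smooth bumps $0\le\psi_i(x')\le1$ of height one on at least $cK$ disjoint subcubes of side $\ell$. Put $w_i=a_0\phi(x_1)\psi_i(x')$. By (7),
$$\|w_i\|^2\asymp n^{-2}h^3\ell^{d-1}\asymp1 .$$
Again by (7), the differences of $w_i$ along the other axes contribute at most $C\lambda n^{-1}h^2\ell^{d-3}\le C$ to $\lambda J$. Therefore, for a constant $C_1$ and every index set $I$,
$$\Phi\Big(\sum_{i\in I}w_i\Big)\ge\sum_{i\in I}(\langle Z,w_i\rangle-C_1).$$
Choosing the indices with positive terms gives $\mathbb E\max\Phi\ge cK$. Apply (6) and Proposition A.4 with a small constant $\eta$. Since $\Lambda\le K$, we obtain $\mathbb E\|\Delta\|^2\ge cK\ge c\mathcal E^\beta$.

**Case 3: $\Lambda>\mathcal E^\beta$.** Put $K=\mathcal E^\beta$. We have $J(\theta^*)\ge cn^{d-2}$ and $\|\theta^*\|\asymp n^{d/2}$, so $\lambda J(\theta^*)/\|\theta^*\|\ge c\sqrt\Lambda$. Take $v=-\epsilon\sqrt K\,\theta^*/\|\theta^*\|$ with a small constant $\epsilon$. Then
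$$\mathbb E\,\Phi(v)\ge c\epsilon\sqrt{\Lambda K}-\tfrac12\epsilon^2K\ge c'\sqrt{\Lambda K}.$$
The noise inequality of Proposition A.4 at the upper end of (4) remains valid for the present $\lambda$. Using it in (6) with a small $\eta$ gives $\mathbb E\|\Delta\|^2\ge cK$. ∎

### B.3 Proof of Theorem 3.2(ii)

Here the stencils are the edges of the lattice. The nonzero entries of $|D\theta^*|$ lie in $[c,C]$, and there are at least $cn^2$ of them. Let $E$ be the set of such edges on which $\hat z\ne\operatorname{sign}(D\theta^*)$. On $E$ we have $|D\Delta|\ge c$, so $|E|\le C\|\Delta\|^2$.

Since $f$ is not constant, there is a planar square of side $cn$ whose points lie immediately on the lower side of a jump. Place at least $cn^{3/2}$ disjoint squares of side $2\lceil n^{1/4}\rceil+1$ inside it. Call such a square *good* if it contains a nonempty set $S$ with
$$\sum_{x\in S}Z(x)\ge c_1(\log n)^{3/4}|\partial S| ,$$
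where $\partial S$ is the planar edge boundary. By Lemma D.2, for a small $c_1$, the squares are independently good with probability at least $1/2$. Hence, for large $n$, the following event has probability at least $1/4$: at least $cn^{3/2}$ squares are good, and $\langle Z,\theta^*\rangle\le0$.

Suppose that $\|\Delta\|^2\le\epsilon n(\log n)^{3/2}$ on this event. By (5),
$$\|\Delta\|\,\|\theta^*\|\ge\lambda\langle\hat z,D\theta^*\rangle\ge\lambda(cn^2-C|E|)\ge\tfrac12\lambda cn^2 .$$
Thus $\lambda\le C\sqrt\epsilon(\log n)^{3/4}$.

Consider a good square that meets no edge of $E$, with its set $S$. In $\langle\hat z,D1_S\rangle$, each point of $S$ contributes $-1$ through the edge that crosses the jump, and at most $1$ through the opposite edge. So $\langle\hat z,D1_S\rangle\le|\partial S|$. For small $\epsilon$ and large $n$, (5) gives
$$\langle\Delta,1_S\rangle\ge\big(c_1(\log n)^{3/4}-\lambda\big)|\partial S|\ge|\partial S|\ge\|1_S\| .$$
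Summing over these squares yields $\|\Delta\|^2\ge cn^{3/2}-2|E|$, which is a contradiction for large $n$. Therefore $\mathbb E\|\Delta\|^2\ge\frac\epsilon4n(\log n)^{3/2}$. ∎

## Appendix C. Proofs in Section 4

### C.1 A multiscale bound for the noise

We proceed in three steps. We construct a basis adapted to the segments, bound the coefficients of $v$ in terms of $P(v)$, and sum over the scales.

**Step 1: A basis on one axis.** Split each segment into two halves whose lengths differ by at most one. Every positive integer can be written as $\sum_{i=0}^{i_0}\epsilon_i2^i$ with $\epsilon_i\in\{1,2\}$. We can therefore cut each half, starting from the end of the segment, into *blocks* whose lengths are nondecreasing powers of two. Each power up to the largest occurs once or twice.

A block of length $h$ is preceded by between $h-1$ and $3h-2$ points, and is followed by at least $h-1$ points of the segment. The largest block has length between $cm$ and $m$.

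Let $\mathcal P(I)$ be the polynomials of degree less than $r$ on an interval $I$, extended by zero. To *merge* adjacent intervals $I$ and $I'$ means to select an orthonormal basis of
$$(\mathcal P(I)\oplus\mathcal P(I'))\ominus\mathcal P(I\cup I').$$
We obtain an orthonormal basis of $\mathbb R^n$, divided into groups $(h,\ell)$ with $\ell\le h$, as follows.

- Within each block, merge dyadically, starting from single points. Merging two intervals of length $\ell$ in a block of length $h$ contributes to the group $(h,\ell)$.
- In each half, merge the blocks successively, starting from the end of the segment. Attaching a block of length $h$ contributes to $(h,h)$.
- Add an orthonormal basis of the polynomials on each half to $(h,h)$, where $h$ is the largest block length of that half.

For a stencil $x$ inside a segment, let $\operatorname{dist}(x)$ be one plus the smaller of the numbers of points of the segment on its two sides.

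**Lemma C.1.** The group $(h,\ell)$ has at most $C(n/m)h/\ell$ vectors. They are supported in a common set of at most $C(n/m)h$ points, and $\sum_\psi|\psi|\le C\ell^{-1/2}$ pointwise. For every $v\in\mathbb R^n$,
$$\sum_\psi|\langle\psi,v\rangle|\le C\ell^{r-1/2}\Big\{\sum_x\min\Big(1,\frac{\operatorname{dist}(x)}h\Big)^r|Dv(x)|+m^{-r}\|v\|_1\Big\},$$
where $x$ runs over the stencils inside segments. If $\ell<h$, only the stencils with $\operatorname{dist}(x)\ge h$ are needed.

*Proof.* The counts follow from the construction. For $\pi\in\mathcal P(I)$ we have $\|\pi\|_\infty\le C|I|^{-1/2}\|\pi\|$. Indeed, the normalized Gram matrices of the rescaled monomials are positive definite for $|I|\ge r$ and converge to the Hilbert matrix. Thus $\|\psi\|_\infty\le C\ell^{-1/2}$, and the supports within a group have bounded overlap.

A vector $\psi$ produced by a merge is orthogonal to polynomials on an interval of length at most $4\ell$. Hence $\psi=D^\top\Psi$, with $\Psi$ supported on the stencils in that interval. Up to sign, $\Psi$ is the $r$-fold cumulative sum of $\psi$ from either end. At the $i$-th stencil from either end, we therefore have $|\Psi|\le C\ell^{-1/2}i^r$.

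If $\ell<h$, these stencils lie in a block and have $\operatorname{dist}\ge h$. If $\ell=h$, the interval starts at the end of the segment, and we can take $i=\operatorname{dist}(x)$. Finally, the polynomials on the halves are covered by the term $m^{-r}\|v\|_1$. ∎

**Step 2: Bounding the coefficients.** Take tensor products over the axes. A *level* $G$ is a choice of one group $(h_j,\ell_j)$ for each axis. We write
$$t_j=\lg(m/\ell_j),\qquad b_j=\lg(h_j/\ell_j),\qquad a_j=t_j-b_j=\lg(m/h_j),$$
$$T=\sum_jt_j,\qquad X=\sum_jb_j,\qquad a_{-j}=\sum_{i\ne j}a_i .$$
Thus $0\le b_j\le t_j$. Let $c_G(v)$ be the vector of coefficients of $v$ at level $G$. It has at most $Ck2^X$ entries. Put $\lambda_1=m^{r-d/2}$.

**Lemma C.2.** Fix a level $G$ and an axis $j$.

(i) Let $p\in[0,r]$ be an even integer and let $0\le s\le a_j$. Then
$$\|c_G(v)\|_1\le C2^{T/2-rt_j+p(a_j-s)}\Big\{\lambda_1P(v)+\sqrt k\,2^{((2r-1)s-a_{-j})/2}\|v\|+k\frac{\sqrt{\mathcal E}}{m^p}2^{ps-a_{-j}}\Big\}.$$

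(ii) If $b_j>0$, then
$$\|c_G(v)\|_1\le C2^{T/2-rt_j}\lambda_1P(v)+C\sqrt k\,2^{X/2-rb_j}\|v\| .$$

*Proof.* At most $Cn^{d-1}2^{-a_{-j}}$ lines in direction $j$ meet the supports at level $G$. By Lemma C.1, $\|c_G(v)\|_1$ is at most
$$C\ell_j^r\prod_i\ell_i^{-1/2}=C\lambda_12^{T/2-rt_j}$$
times the sum, over these lines, of the expression in braces in that lemma.

For (i), let $H=m2^{-s}$, so that $h_j\le H\le m$. If $p=0$, take $\omega=1$. Otherwise take
$$\omega(x)=1-\sum_\tau\chi_p\big((x-\tau)/H\big).$$
Here $\chi_p:\mathbb R\to[0,1]$ is smooth, is supported in $(-\frac12,\frac12)$, and satisfies $1-\chi_p(u)\asymp\min(1,u^p)$. Such a function exists because $p$ is even. On each line,
$$\min(1,\operatorname{dist}/h_j)^r\le C(H/h_j)^p\,\omega,\qquad\sum\omega|D\theta|\le C\frac nmAH^{-p},\qquad\|D^\top(\omega z)\|^2\le C\frac nmH^{1-2r}.$$
The last bound holds because the $r$-th derivative of $\omega z$ is $O(H^{-r})$ within distance $H/2$ of a breakpoint, and $O(m^{-r})$ elsewhere. On each line we also have $m^{-r}\|v\|_1\le(n/m)^{1/2}H^{1/2-r}\|v\|$. Apply Lemma A.3, sum over the lines, and use the Cauchy–Schwarz inequality. This gives (i).

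For (ii), take $H=h_j$ and use $\chi$ in place of $\chi_p$. If $h_j<4r$, take instead the indicator of the stencils that straddle no breakpoint. In both cases $\omega=1$ on the stencils needed in Lemma C.1, and $\omega\,D\theta=0$. The bound on $D^\top(\omega z)$ is unchanged. We obtain (i) with $s=a_j$ and without its last term, which simplifies to (ii). ∎

**Step 3: Summing over levels.**

**Lemma C.3.** Let $K>0$ and $K',\lambda\ge0$. Suppose that each level has a score $F(G)\ge0$ with the following properties.

(a) For every $\varphi\ge0$, at most $C(1+\varphi)^{2d}$ levels have $F\le\varphi$.

(b) Every level satisfies $2^X\le K2^{CF}$.

(c) Every level satisfies either $2^X\le K2^{-F}$, or
$$\|c_G(v)\|_1\le C2^{-F/2}\{\lambda P(v)+\sqrt{kK}\|v\|+kK'\}\quad\text{for all }v .$$

Then, for every $\eta>0$, the noise inequality holds with $U=\eta kK'$ and $\mathbb EW^2\le C_\eta kK$.

*Proof.* For thresholds $\nu_G\ge0$, soft thresholding and orthogonality give
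$$\langle Z,v\rangle\le\sum_G\nu_G\|c_G(v)\|_1+R\|v\|,\qquad R^2=\sum_G\big\|(|c_G(Z)|-\nu_G)_+\big\|^2 .$$
A standard normal variable $\xi$ satisfies $\mathbb E(|\xi|-\nu)_+^2\le e^{-\nu^2/2}$. Hence
$$\mathbb ER^2\le Ck\sum_G2^Xe^{-\nu_G^2/2}.$$

Set $\nu_G=0$ if $F(G)\le F_0$ or if the first alternative in (c) holds. Otherwise set $\nu_G=C_1\sqrt{F(G)}$, with $C_1$ so large that (b) gives $2^Xe^{-\nu_G^2/2}\le K2^{-F}$. By (a) and (b), $\mathbb ER^2\le C_{F_0}kK$.

By (a), the sum $\sum_G\nu_G2^{-F(G)/2}$ tends to zero as $F_0\to\infty$, uniformly in all parameters. For $F_0$ large enough, (c) therefore gives
$$\sum_G\nu_G\|c_G(v)\|_1\le\min(1,\eta)\{\lambda P(v)+\sqrt{kK}\|v\|+kK'\}.$$
Take $W=R+\sqrt{kK}$. ∎

### C.2 Proof of Theorem 4.2

We apply Lemma C.3 with
$$\lambda=\lambda_1,\qquad K=1,\qquad K'=\sqrt{\mathcal E}\,m^{-p},\qquad F=T/(8d).$$
Conditions (a) and (b) follow from $0\le b_j\le t_j$.

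For (c), use Lemma C.2(i) with $s=\min\{a_j,\ a_{-j}/(2r-1)\}$. Both powers of two inside the braces are then at most one. It remains to show that
$$Y:=\max_j\Big\{2rt_j-2p\Big(a_j-\frac{a_{-j}}{2r-1}\Big)_+\Big\}\ge T+F.\tag{8}$$

If $2p<2r-d$, choose $j$ with the largest $t_j$. Since $a_j\le t_j$, we get $Y\ge(d+1)t_j\ge T+T/d$.

Now let $(r,p)=(3,2)$ and $d\le3$. Let $S$ be the set of axes with $a_j>a_{-j}/5$. Put $u=|S|$ and $T_S=\sum_{j\in S}t_j$. Then
$$\sum_{j\in S}(a_j-a_{-j}/5)\le\frac{6-u}5\,T_S .$$
Summing the expressions in (8) over $S$ gives $uY\ge\frac{6+4u}5T_S$. For $j\notin S$ we have $6t_j\le Y$. Hence
$$T\le\Big(\frac{5u}{6+4u}+\frac{3-u}6\Big)Y\le\frac{37}{42}Y ,$$
as one checks for $u=0,1,2,3$. Since $42/37>9/8$, this proves (8).

The noise inequality therefore holds at $\lambda_1$. The condition $\Lambda\ge1$ means $\lambda\ge\lambda_1$, so Lemma A.2 completes the proof. ∎

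### C.3 Proofs of Proposition A.4 and Theorem 4.3

Write $\xi=\lg\mathcal E$ and $\kappa=\lg\Lambda$. Put $\gamma=\lg K=(\xi-3\kappa)/\alpha$ and $\delta=X-\gamma$. Define
$$F=\max\Big\{-\delta,\ \max_j\min\big(F_j^{(1)},\ \max(F_j^{(2)},F_j^{(3)})\big)\Big\},$$
where
$$F^{(1)}_j=4t_j-T+\kappa,\qquad F_j^{(2)}=4b_j-\delta,\qquad F^{(3)}_j=t_j+b_j+\frac{T-\xi}2-\delta .$$

**Step 1: The zeros of $F$.** Regard $F$ as a function on the polyhedral cone
$$0\le b_j\le t_j,\qquad-\tfrac{4-d}d\beta\xi\le\kappa\le\beta\xi .$$
We claim that $F\le0$ is possible only if, for some axis $i$,
$$b_i=0,\qquad t_i=\frac{5-d}{d-1}\gamma+\kappa,\qquad b_j=t_j=\frac\gamma{d-1}\quad(j\ne i).\tag{9}$$
At such a point $\delta=0$, so the claim also shows that $F\ge0$.

Suppose that $F\le0$. Then $\delta\ge0$. Let $Q=\{j:F_j^{(1)}\le0\}$, and put $q=|Q|$, $u=d-q$ and $T_Q=\sum_{j\in Q}t_j$. We have
$$t_j\le(T-\kappa)/4\quad(j\in Q),\qquad b_j\le\delta/4\ \text{ and }\ 2t_j+T\le\xi+2\delta\quad(j\notin Q).\tag{10}$$

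If $u=0$, then (10) gives $\gamma\le X\le T\le-d\kappa/(4-d)\le\beta\xi$. Since $\gamma\ge\beta\xi$, with equality only at $\kappa=\beta\xi$, this forces $\xi=\kappa=T=0$.

If $q=0$, then $\gamma+\delta\le d\delta/4$. Thus $\gamma=\delta=\xi=0$, and again $T=0$. In both cases (9) holds.

Otherwise, (10) gives
$$T_Q\ge\sum_{j\in Q}b_j\ge\gamma+(1-u/4)\delta,\qquad T\ge4T_Q/q+\kappa .$$
Averaging the last inequality of (10) over $j\notin Q$, we obtain
$$\xi+2\delta\ge\frac2u(T-T_Q)+T\ge\Big\{\frac2u\Big(\frac4q-1\Big)+\frac4q\Big\}T_Q+\Big(1+\frac2u\Big)\kappa .$$

If $u=1$, the right side is $\alpha T_Q+3\kappa$, which is at least $\xi+3\delta$. Hence $\delta=0$, and the inequalities above are all equalities. This is (9).

If $u=2$, then $d=3$ and $q=1$. The right side is
$$7T_Q+2\kappa\ge\tfrac74\xi-\tfrac{13}4\kappa+\tfrac72\delta\ge\tfrac97\xi+\tfrac72\delta .$$
Hence $\xi=\delta=0$, and $T=0$ by (10). The claim follows.

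**Step 2: Applying Lemma C.3.** By Lemma D.1, $F$ is at least a constant times the distance from $(t,b)$ to the $d$ points (9). The levels lie in a translate of $\mathbb Z^{2d}$, so (a) holds. Since $\delta$ is Lipschitz and vanishes at the points (9), (b) holds.

We verify (c) with $K'=K$. If $F=-\delta$, the first alternative holds. Otherwise there is an axis $j$ with $F_j^{(1)}\ge F$, so that
$$2^{T/2-2t_j}\lambda_1\le2^{-F/2}\lambda .$$
For this axis, at least one of the following holds.

- $F_j^{(2)}\ge F$. Then $b_j>0$, because $F>-\delta$. Lemma C.2(ii) gives the second alternative.
- $F^{(3)}_j\ge F$. Use Lemma C.2(i) with $p=s=0$. Its second term is at most $C2^{-F/2}\sqrt{k\Lambda}\,\|v\|$, and $\Lambda\le K$. Since $a_{-j}=T-X-t_j+b_j$, its last term equals $CkK2^{-F_j^{(3)}}$. This again gives the second alternative.

This proves Proposition A.4. For Theorem 4.3, use the proposition at the upper end of (4), where $K=\mathcal E^\beta$, and apply Lemma A.2. ∎

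### C.4 Proof of Theorem 4.4

Put $L=\log m$. Products of blocks partition the lattice into *boxes*. Each triple of side lengths occurs at most $4^3$ times in a cell.

**Step 1: Reduction to one box.** For a box $B$ with sides $h_1,h_2,h_3$, let $V_j(v)$ be the sum of $|Dv|$ over the edges of $B$ in direction $j$, plus $h_j^{-1}\|v\|_{\ell_1(B)}$.

Let $B_j$ be $B$ extended by $\lfloor h_j/2\rfloor$ points at both ends in direction $j$. It stays inside the cell. The points of an extended block of length $h$ lie at positions between $h/2$ and $5h$ from an end of the segment. Hence the sets $B_j$ have bounded overlap.

Apply Lemma A.3 with a weight that equals one on the edges of $B$, decreases linearly, and vanishes outside $B_j$. This gives
$$V_j(v)\le P_{B_j}(v)+Ch_j^{-1}|B|^{1/2}\|v\|_{\ell_2(B_j)},$$
where $P_{B_j}$ is the part of (3) on the edges of $B_j$ in direction $j$.

For each box, we will find deterministic $\mu_j\le CL^{3/4}$ and a random variable $R_B$ with $\mathbb ER_B^2\le C$ such that
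$$\sum_{x\in B}Z(x)v(x)\le\sum_j\mu_jV_j(v)+R_B\|v\|_{\ell_2(B)}\quad\text{for all }v.\tag{11}$$
Call $|B|\sum_j\mu_j^2h_j^{-2}$ the *cost* of $B$. Suppose that the total cost in a cell is at most $CmL^{3/2}$. Summing (11) over the boxes and using bounded overlap then gives the noise inequality with
$$\lambda=C_0L^{3/4},\qquad U=0,\qquad\mathbb EW^2\le CkmL^{3/2}.$$
Since $\Lambda=\lambda^2m$, the theorem then follows from Lemma A.2.

**Step 2: A good event.** Order the axes so that $h_1\ge h_2\ge h_3$, and put $\rho=h_2/h_3$. By Lemma D.2 and a union bound, the following hold with probability at least $1-m^{-6}$.

- All tensor Haar coefficients of $Z$ on $B$ are at most $C\sqrt L$ in absolute value.
- Every subset $S$ of a slice of $B$ in directions 1 and 2 satisfies $|\sum_SZ|\le CL^{3/4}|\partial S|$.

Let $R_B=0$ on this event, and let $R_B=\|Z\|_{\ell_2(B)}$ otherwise. Then $\mathbb ER_B^2\le C$ by the Cauchy–Schwarz inequality. It remains to prove (11) on the event.

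**Step 3: Boxes with $\rho\ge L$.** Extend each slice of $v$ by zero to $\mathbb Z^2$. On a line of length $h$, each end value is at most the variation plus $h^{-1}$ times the $\ell_1$ norm. The variations of the extended slices therefore sum to at most $3(V_1+V_2)$.

Decomposing each slice into level sets gives (11) with $\mu_1=\mu_2=CL^{3/4}$ and $\mu_3=0$. The cost is at most $CL^{3/2}h_1/\rho$. We sum over $h_1\le m$, over the $O(L)$ values of $h_2$, and over $\rho\ge L$. The total is at most $CmL^{3/2}$.

**Step 4: Boxes with $\rho<L$.** Let $c_\ell(v)$ be the Haar coefficients on $B$ at the dyadic scales $\ell=(\ell_1,\ell_2,\ell_3)$, where $\ell_j=h_j$ denotes the constant function. For every $j$,
$$\|c_\ell(v)\|_1\le C(\ell_1\ell_2\ell_3)^{-1/2}\,\ell_jV_j(v).$$
Put $w=(L^{3/4},\ L^{1/4}\rho^{1/4},\ L^{1/4}\rho^{-3/4})$. Then
$$\sum_\ell\|c_\ell(v)\|_1\le C\Big(\sum_jw_jV_j(v)\Big)\sum_\ell(\ell_1\ell_2\ell_3)^{-1/2}\min_j\frac{\ell_j}{w_j}.$$

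For any $t>0$, summation over dyadic $\ell_1$ gives
$$\sum_{\ell_1}\ell_1^{-1/2}\min(\ell_1/w_1,\,t)\le C\sqrt{t/w_1}.$$
Take $t=(\ell_2/w_2)^{3/4}(\ell_3/w_3)^{1/4}$, which is at least $\min(\ell_2/w_2,\ell_3/w_3)$. The sums over $\ell_2$ and $\ell_3$ then converge geometrically. The whole sum over $\ell$ is at most
$$C(w_1w_2^{3/4}w_3^{1/4})^{-1/2}=CL^{-1/2}.$$
Thus (11) holds with $\mu=Cw$, and $\mu_j\le CL^{3/4}$. The cost is at most
$$CL^{3/2}\,h_2h_3/h_1+CL^{1/2}\,h_1\rho^{-1/2}.$$
Each of the two terms sums to at most $CmL^{3/2}$. ∎

### C.5 Proof of Corollary 4.6

Take $\theta=\theta^*$, with $m$ and $A$ from Lemma 4.5.

For (i), use $p=2$ if $d\le3$, and $p=2\lceil d/4\rceil$ if $r\ge d+2$. In the latter case $2p\le d+3<2r-d$. In both cases the conditions of Theorem 4.2 hold, with $1\le\Lambda\le C$ and $\sqrt{\mathcal E}\,m^{-p}\le Cn^{d/2-p}\le C$.

For (ii), take the ratio $m/n$ to be a constant small enough that $\mathcal E\le N$. Then $\mathcal E^\beta\le\Lambda\le CN^\beta$, and Theorem 4.3 applies.

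Part (iii) follows directly from Theorem 4.4. ∎

## Appendix D. Auxiliary lemmas

**Lemma D.1.** Let $F\ge0$ be continuous, positively homogeneous and piecewise linear on a polyhedral cone of pairs $(u,w)$. Let $M_1,\dots,M_d$ be linear maps. Suppose that $F(u,w)=0$ only if $u=M_iw$ for some $i$. Then $F(u,w)\ge c\min_i\|u-M_iw\|$ for some $c>0$.

*Proof.* Split the cone into finitely many polyhedral cones on which $F$ is linear. In each of them, the zero set of $F$ is convex and is covered by finitely many subspaces. It therefore lies in one of these, say $\{u=M_iw\}$. For some $C$, the inequality $\|u-M_iw\|\le CF$ holds on the finitely many generators of that cone. It extends to the whole cone by the triangle inequality. ∎

**Lemma D.2** (Ding and Wirth, 2023). Let $Z$ be a field of independent standard normal variables on $\mathbb Z^2$. For $s\ge3$, let $\Gamma_s$ be the maximum of $\sum_SZ/|\partial S|$ over connected sets $S\subset[-s,s]^2$ that contain the origin. Here $\partial S$ is the edge boundary in $\mathbb Z^2$. Then
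$$c(\log s)^{3/4}\le\mathbb E\Gamma_s\le C(\log s)^{3/4}.$$

We use two consequences. Since $|\partial S|\ge4|S|^{1/2}$, the function $\Gamma_s$ is $\frac14$-Lipschitz in $Z$. Gaussian concentration gives $\Gamma_s\ge c(\log s)^{3/4}$ with probability at least $1/2$ for large $s$.

Next, take a union bound over the base point and the sign, and split an arbitrary set into its connected components. This shows that, with probability at least $1-m^{-8}$, every subset $S$ of an $m\times m$ square satisfies $|\sum_SZ|\le C(\log m)^{3/4}|\partial S|$.
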